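# Absence of saturated ferromagnetism at all densities in two-dimensional Fermi fluids of dressed Rydberg atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dressed Rydberg atoms confined to a plane repel one another through the softened dipolar potential $d^2/(r^3+r_0^3)$. Fixed-node Monte Carlo calculations for $^{43}$Ca place the paramagnetic fluid below the ferromagnetic fluid at nine densities, but both energies are only variational estimates. We prove that the exact ground-state energy in the thermodynamic limit lies strictly below that of every fully polarized phase, at every density, whenever $md^2/(\hbar^2r_0)\le1.565$. This range includes $^{43}$Ca. The proof shows that a polarized state cannot be stable against both a spin spiral and the addition of minority-spin atoms. For arbitrary softening, including the bare dipolar interaction, we reach the same conclusion when $md^2/(\hbar^2r_{\rm s})\le1/10$.

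## I. Introduction

Cold fermionic atoms can be used to test whether repulsion alone polarizes an itinerant fluid. Rydberg dressing [1,2] provides a tunable, spin-independent repulsion

$$v(r)=\frac{d^2}{r^3+r_0^3}.\tag{1}$$

Hartree–Fock theory predicts a Bloch transition for this interaction in two dimensions (2D). With the parameters of $^{43}$Ca, it favors full polarization for all $r_{\rm s}>2.0334\,md^2/\hbar^2$ [1].

The best evidence against this transition is the diffusion Monte Carlo (DMC) study of Johnson, Drummond, Hague, and MacCormick [1]. They find the paramagnetic energy to be lower at nine densities with $0.05\le \hbar^2r_{\rm s}/(md^2)\le25$. Their work follows DMC studies of the bare interaction by Matveeva and Giorgini [3] and Comparin *et al.* [4]. However, fixed-node energies are upper bounds, and two upper bounds do not determine the order of the exact energies. For the bare interaction, the computed order does change when the nodes are improved [1,4]. Diagrammatic Monte Carlo calculations also indicate that the existence of a 2D Stoner transition depends on the interaction range [5].

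Ferromagnetism is rigorously excluded in one dimension [6], and the energy of the short-ranged 2D gas is controlled in the dilute limit [7,8]. We know of no earlier proof for Eq. (1) at intermediate coupling. The difficulty is that the polarized fluid is itself interacting, so its wave function and energy are unknown.

This paper gives a proof that covers every density for $^{43}$Ca, and for every weaker coupling. We build trial states on the exact polarized ground state, using the following earlier ideas:

- the single-spin-flip test [9,10], which was applied numerically to dipoles in Ref. [4];
- Dyson's nearest-neighbor correlation factor [11];
- variational estimates of the spin-wave stiffness [12];
- the third-moment bound on the structure factor [13];
- energy bounds from positive-definite minorants [14].

The new step is to combine two instabilities. Stability against a spin spiral requires many closely spaced pairs. Those pairs raise the chemical potential so far that adding a minority atom lowers the energy.

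Section II collects exact relations for the polarized fluid, and Sec. III introduces the trial states. Sections IV and V treat the softened and bare interactions, and Sec. VI concludes. No simulation data enter the proofs.

## II. Exact relations for the ferromagnetic fluid

### A. Units

We set $\hbar=m=r_{\rm s}=1$, so the density under study is $n=1/\pi$. Then

$$v(r)=\frac{\lambda}{r^3+b^3},\qquad \lambda=\frac{md^2}{\hbar^2r_{\rm s}},\qquad b=\frac{r_0}{r_{\rm s}},\qquad g=\frac\lambda b=\frac{md^2}{\hbar^2r_0}.$$

The coupling $g$ is independent of density, while $b$ runs over $(0,\infty)$ as the density varies. The $^{43}$Ca value $r_0=0.6397686\,md^2/\hbar^2$ [1] gives $g=1.5631$.

### B. Methodology

We consider $N$ spin-$\frac12$ fermions in a periodic square of side $L$, with lattice vectors $\mathbf R$:

$$\hat H=\frac12\sum_ip_i^2+\sum_{i<j}\sum_{\mathbf R}v(|\mathbf r_i-\mathbf r_j+\mathbf R|).$$

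Let $\mathcal E(n)$ be the ground-state energy per unit area in the thermodynamic limit. Let $\mathcal E_{\rm F}(n)$ be the same quantity for fully polarized states. We use the standard fact that these limits exist and are convex in $n$ [15].

By spin-rotation symmetry, $\mathcal E$ is also the lowest energy at equal spin populations, and $\mathcal E\le\mathcal E_{\rm F}$. The minimum defining $\mathcal E_{\rm F}$ includes crystalline and phase-separated states.

We argue by contradiction, and **assume from now on that $\mathcal E(n)=\mathcal E_{\rm F}(n)$**. Let $\mu$ be the slope of a supporting line of $\mathcal E$ at $n$. Every sequence of states, with any spins and particle numbers, then satisfies

$$\liminf_{L\to\infty}L^{-2}\langle\hat H-\mu\hat N\rangle\ge\mathcal E(n)-\mu n\equiv-\Pi.\tag{2}$$

Let $\Psi$ be an exact polarized ground state with $N/L^2\to n$. We choose it to have definite total momentum, so that $|\Psi|^2$ is translation invariant. By assumption, $\Psi$ gives equality in Eq. (2).

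Write $t$ for its limiting kinetic energy per atom. For a pair function $u$, define

$$[u]=\lim_{L\to\infty}\frac1N\Big\langle\sum_{i<j}\sum_{\mathbf R}u(\mathbf r_i-\mathbf r_j+\mathbf R)\Big\rangle .$$

We pass to a subsequence along which the bounded averages used below converge. We also arrange that the momentum distribution converges weakly to a probability measure $\omega$, which is possible because its second moment is bounded.

The Pauli principle bounds the density of $\omega$ by $1/(4\pi)$. The second moment is smallest for a filled disk of radius 2, so

$$2t\ge\int p^2\,{\rm d}\omega\ge2.\tag{3}$$

Now dilate $\Psi$ and its cell by a factor $1+\epsilon$. Equation (2) gives

$$-\Pi(1+\epsilon)^2\le-\Pi+n\epsilon\,([rv']-2t)+O(\epsilon^2).$$

Both signs of $\epsilon$ are allowed, so $\Pi=n(t-[rv']/2)$. Also $\Pi=n(\mu-t-[v])$, and hence

$$\mu=2t+[Y],\qquad Y(r)=v-\tfrac12rv'=\lambda\,\frac{b^3+\frac52r^3}{(r^3+b^3)^2}.\tag{4}$$

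In particular, $\mu\ge2$.

### C. Density fluctuations

Let $S(\mathbf k)=\langle|\sum_je^{i\mathbf k\cdot\mathbf r_j}|^2\rangle/N$ be the structure factor, and define

$$\sigma(s)=\frac{\pi}{sL^2}\sum_{\mathbf k\ne0}e^{-k^2/4s}S(\mathbf k)\ge0.$$

Fourier transformation gives

$$[e^{-sr^2}]=\frac12\Big(\frac1s-1+\sigma(s)\Big),\qquad {\rm Var}\sum_{j,\mathbf R}e^{-s|\mathbf y-\mathbf r_j+\mathbf R|^2}=\frac{\sigma(s/2)}{2s}.\tag{5}$$

Here we have replaced $\pi N/L^2$ by 1 and omitted self-image terms. Both corrections vanish as $L\to\infty$, including after the integrations against $s^{1/2}\,{\rm d}s$ used below.

For $b>0$, Appendix A shows that in this limit

$$\sigma(s)\ge\sqrt{\frac{\pi s}{a+6s}}\qquad\text{for any }a\ge7.2\mu-2.4 .\tag{6}$$

## III. Trial wave functions

### A. Spin spiral

Let $b>0$, and let the spins of $\Psi$ point along $z$. With Pauli matrices $\hat\sigma^x_j$ and $\hat\sigma^y_j$, consider

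$$\Psi'=\prod_j e^{-iqx_j\hat\sigma_j^y/2}\;\prod_je^{-i\xi p_{j,x}\hat\sigma_j^x/2}\;\Psi .$$

This state is normalized and antisymmetric. It is periodic for $q\in(4\pi/L)\mathbb Z$, so any real $q$ is available as $L\to\infty$.

The product that acts first rotates spin $j$ through the angle $\xi p_{j,x}$. The other replaces $p_x$ by $p_x-q\hat\sigma^y/2$ in the kinetic energy. The kinetic energy per atom therefore changes by

$$\frac{q^2}8+\frac q2M(\xi),\qquad M(\xi)=\int p_x\sin(\xi p_x)\,{\rm d}\omega .$$

The minimum over $q$ is $-M^2/2$.

In the $\hat\sigma^x$ basis, the product that acts first displaces each atom by $\pm\xi/2$, with independent and equally likely signs. The other product commutes with the interaction. The potential energy per atom thus changes by

$$\tfrac14\big[v(\mathbf r+\xi\hat{\mathbf x})+v(\mathbf r-\xi\hat{\mathbf x})-2v(\mathbf r)\big]=\tfrac14\xi^2[\partial_x^2v]+O(\xi^3).$$

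The remainder is uniform in $L$, since the third derivatives of $v$ are bounded by a multiple of $v$.

By Eq. (2), the total change is nonnegative. Letting $\xi\to0$ and using dominated convergence gives $[\partial_x^2v]\ge2(\int p_x^2\,{\rm d}\omega)^2$. Adding the same inequality for $y$ and using Eq. (3), we obtain

$$[\nabla^2v]\ge4.\tag{7}$$

### B. Dilute minority atoms

Let $f(r)$ be nondecreasing, with $0\le f\le1$, and put $h=1-f^2$. Define

$$Q=n\int(f'^2+vf^2)\,{\rm d}^2r,\qquad D=n\int h\,{\rm d}^2r,\qquad D_2=n\int h^2\,{\rm d}^2r .$$

We take $f$ such that these are finite.

Give a spin-down atom at $\mathbf y$ the amplitude $F=f(\min_j|\mathbf y-\mathbf r_j|)$, with distances measured on the torus. Let $W(\mathbf y)$ be its interaction with the spin-up atoms. Appendix B inserts such atoms at a small positive density and shows that Eq. (2) implies

$$0\le\Big\langle\tfrac12|\nabla_{\mathbf y}F|^2+\tfrac12\sum_j|\nabla_jF|^2+F^2(W-\mu)\Big\rangle+o(1).\tag{8}$$

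The two gradient terms add up to $f'^2$ at the nearest-neighbor distance. They are therefore at most $\sum_jf'(|\mathbf y-\mathbf r_j|)^2$. Moreover, $F\le f(|\mathbf y-\mathbf r_j|)$ for every $j$. Finally, $Z=1-F^2=\max_jh(|\mathbf y-\mathbf r_j|)$ satisfies $\langle Z\rangle\le D$ and $\langle Z^2\rangle\le D_2$. It follows that

$$(1-D)\mu\le Q.\tag{9}$$

We also need a sharper treatment of the long-range interaction. Let $u$ be a decreasing function with $0\le u\le v$. Let $U$ be its contribution to $W$, with mean $\bar U=n\int u\,{\rm d}^2r$.

The gradient terms and the potential $v-u$ contribute at most $Q-\bar U+u(0)D$ to Eq. (8). The remaining contribution is

$$\langle F^2(U-\mu)\rangle=\bar U-\mu+(\mu-\bar U)\langle Z\rangle-\langle(Z-D)(U-\bar U)\rangle .$$

For any $\eta>0$, the last term is at most $\eta\langle(Z-D)^2\rangle+{\rm Var}\,U/(4\eta)$. If $\mu-\bar U\ge2\eta D$, the resulting coefficients of $\langle Z\rangle$ and $\langle Z^2\rangle$ are nonnegative. We may then replace these averages by $D$ and $D_2$:

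$$(1-D)\mu\le Q-\big(\bar U-u(0)\big)D+\eta(D_2-D^2)+\frac{{\rm Var}\,U}{4\eta}.\tag{10}$$

## IV. Softened dipolar interaction results

**Theorem 1.** *If $0<md^2/(\hbar^2r_0)\le1.565$, then $\mathcal E(n)<\mathcal E_{\rm F}(n)$ at every density $n>0$.*

We prove this by deriving incompatible lower and upper bounds on $\mu$.

### A. Lower bound on the chemical potential

Define

$$P(\rho)=\sqrt{\frac2\pi}\int_0^\rho x^2e^{-x^2/2}\,{\rm d}x,\qquad \Phi(\rho)=\alpha P(\rho)+c\rho^3e^{-\rho^2},$$

with $\alpha=2.45$ and $c=2.85$. Set

$$\tau=\max(1,4b),\qquad s_0=\frac1{2\tau^2},\qquad \lambda_*=\frac\lambda\tau=g\min(b,\tfrac14).$$

Appendix C proves that, for all $r>0$ and $b>0$,

$$Y-\frac98b^2\nabla^2v\ \ge\ \frac{\lambda\Phi(r/\tau)}{r^3}=\frac{2\alpha\lambda}{\sqrt\pi}\int_0^{s_0}s^{1/2}e^{-sr^2}{\rm d}s+\frac{c\lambda}{\tau^3}e^{-r^2/\tau^2}.\tag{11}$$

We average this inequality over pairs and insert it into Eq. (4). By Eq. (7), the Laplacian term contributes at least $\frac92b^2$. The Gaussians are evaluated with Eq. (5). We keep the long-wavelength fluctuation term

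$$X=\frac{\alpha\lambda}{\sqrt\pi}\int_0^{s_0/2}s^{1/2}\sigma(s)\,{\rm d}s\ge0$$

as it stands. The other terms containing $\sigma$ are bounded by Eq. (6), with $6s\le3$ in the integral and $6/\tau^2\le6$ in the single Gaussian. The result is

$$\mu-X\ge\mu_0(b)\equiv2+\frac92b^2+\frac{\lambda_*}2\Big(6.7596-\frac{3.5017}{\tau^2}+\frac{B}{\tau^3}\Big),\tag{12}$$

where

$$B=c\sqrt{\frac\pi{a+6}}+\frac{3\alpha}{16\sqrt{a+3}} .$$

The two decimal constants in Eq. (12) are $2\alpha\sqrt{2/\pi}+c$, rounded down, and $\frac13\alpha\sqrt{2/\pi}+c$, rounded up.

### B. Upper bound on the chemical potential

In Eq. (10) we take $u(r)=0.999\,\lambda P(\rho)/r^3$, with $\rho=r/\tau$.

Since $b/\tau\le\frac14$, the condition $u\le v$ follows from $0.999\,P(\rho)\,(1+\rho^{-3}/64)\le1$. For $\rho\ge3$ this holds because $P\le1$. For $\rho\le3$ it holds because $P\le0.971$ and $P/\rho^3\le0.266$.

Direct integration gives

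$$\bar U\le1.6\lambda_*,\qquad \bar U-u(0)=0.999\sqrt{\frac2\pi}\Big(2-\frac1{3\tau^2}\Big)\lambda_*\ge1.328\lambda_* .$$

The function $u$ is a superposition of Gaussians. Applying the triangle inequality to standard deviations, then Eq. (5), then the Cauchy–Schwarz inequality, we find

$${\rm Var}\,U\le0.999^2\,\frac{8\lambda^2}\pi\Big(\int_0^{s_0/2}\sqrt{\sigma(s)}\,{\rm d}s\Big)^2\le0.999^2\,\frac{8\lambda_*X}{\alpha\sqrt\pi}\le1.84\lambda_*X .$$

Choose $\eta=0.46\lambda_*/(1-D)$. We will always have $D<0.29$ and $\lambda_*<0.4$, so $\mu\ge2$ ensures $\mu-\bar U\ge2\eta D$. Equation (10) becomes

$$(1-D)(\mu-X)\le Q-\gamma\lambda_*D,\qquad \gamma=1.328-0.46\,\frac{D_2/D-D}{1-D}.\tag{13}$$

The unknown quantity $X$ cancels between Eqs. (12) and (13). To reach a contradiction it therefore suffices to find $f$ such that

$$G(b)\equiv(1-D)\mu_0(b)+\gamma\lambda_*D-Q>0.\tag{14}$$

### C. Comparison of the bounds

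Take $f=1-Ae^{-zr^2/b^2}$, and define

$$I(z)=\int_0^\infty\frac{xe^{-zx^2}}{1+x^3}\,{\rm d}x,\qquad \kappa=I(0)=\frac{2\pi}{3\sqrt3}.$$

Then

$$Q=A^2+2g\big(\kappa-2AI(z)+A^2I(2z)\big),$$

$$D=\delta b^2,\qquad \delta=\frac{2A-A^2/2}{z},\qquad D_2=\frac{b^2}z\Big(2A^2-\frac43A^3+\frac14A^4\Big).$$

The required values of $I$ are given in Appendix D.

We first set $g=1.565$. Equation (9) with $f=1$ gives $\mu\le2\kappa g<3.785$, so $a=24.9$ is always admissible in Eq. (6).

**The range $b\ge0.4$.** With $a=24.9$, the function $\mu_0$ is increasing and $\mu_0(0.4)>3.82$. Equation (12) then contradicts $\mu<3.785$.

**The range $b\le0.4$.** We use the five trial functions of Table I. In the first four rows, $a$ follows from the bound $\mu\le Q/(1-D)$ at the right endpoint. Since $\gamma$ increases with $b$, we replace it in each row by its value at the left endpoint. Thus $Q$, $\delta$, $\gamma$, and $B$ are constant within a row.

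**Table I.** Parameters and endpoint values of $G$ at $g=1.565$. The entries $Q$ and $a$ are rounded up, and $\gamma$, $B$, and $G$ are rounded down.

| Range of $b$ | $z$ | $A$ | $Q$ | $\delta$ | $\gamma$ | $a$ | $B$ | $G$ (left) | $G$ (right) |
|---|---|---|---|---|---|---|---|---|---|
| 0–0.17 | 1/8 | 0.75 | 1.9925 | 9.75 | 1.085 | 17.6 | 1.141 | 0.007 | 0.038 |
| 0.17–0.20 | 1/6 | 0.65 | 2.1888 | 6.5325 | 1.162 | 19.0 | 1.108 | 0.068 | 0.021 |
| 0.20–0.25 | 1/4 | 0.60 | 2.4400 | 4.08 | 1.167 | 21.2 | 1.061 | 0.009 | 0.005 |
| 0.25–0.29 | 1/3 | 0.53 | 2.6535 | 2.75865 | 1.192 | 22.5 | 1.037 | 0.010 | 0.005 |
| 0.29–0.40 | 1/2 | 0.48 | 2.9039 | 1.6896 | 1.196 | 24.9 | 0.995 | 0.007 | 0.011 |

The endpoint values suffice because $G=\mu_0-Q-\delta b^2(\mu_0-\gamma\lambda_*)$ is concave on each interval:

- For $b\le\frac14$, $\mu_0-\gamma\lambda_*$ is a polynomial in $b$ with positive coefficients and constant term 2. Hence $G''\le9-4\delta<0$.
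- For $b\ge\frac14$, $\lambda_*$ is constant, $\mu_0'\ge0$, $\mu_0''\le9$, $\mu_0-\gamma\lambda_*>2.6$, and $D>0.14$. Hence $G''\le9(0.86)-5.2\delta<0$.

This establishes Eq. (14) at $g=1.565$.

**Smaller couplings.** The tabulated values of $a$ remain admissible, because $Q$ and $2\kappa g$ increase with $g$. With $b$, $z$, $A$, and $a$ fixed, both $G$ and $\mu_0-2\kappa g$ are affine in $g$. Both are positive at $g=0$, where $G\ge2(1-D)-A^2>0$. The contradictions therefore persist for all $0<g\le1.565$, which proves Theorem 1. ∎

The theorem also excludes polarizations close to saturation. If the total spin is $\zeta N/2$, the multiplet contains a state with $(1+\zeta)N/2$ spin-up atoms. Dropping the nonnegative terms that involve spin-down atoms bounds its limiting energy density below by $\mathcal E_{\rm F}((1+\zeta)n/2)$. Since $\mathcal E_{\rm F}$ is continuous, ground states at any fixed density satisfy $\limsup_{N\to\infty}\zeta<1$.

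## V. Bare dipolar interaction results

A correlation factor that vanishes at coalescence gives a result that is uniform in the softening.

**Theorem 2.** *For every $r_0\ge0$, $\mathcal E(n)<\mathcal E_{\rm F}(n)$ whenever $md^2/(\hbar^2r_{\rm s})\le1/10$.*

Equations (3), (4), and (9) do not require $b>0$. Take $f=\min\{1,(5r/3)^{5/6}\}$. Using $v\le\lambda/r^3$, we find

$$Q\le\frac56+\frac{25\lambda}3\le\frac53,\qquad D=\frac9{55}.$$

Equation (9) gives $\mu\le275/138<2$, which contradicts $\mu\ge2$. ∎

## VI. Conclusions

We have proved that the 2D softened dipolar Fermi gas has no fully polarized ground state at any density when $md^2/(\hbar^2r_0)\le1.565$. This establishes the absence of full polarization reported for $^{43}$Ca in Ref. [1], without fixed-node, time-step, or finite-size error. It extends that finding from nine densities at one coupling to all densities over an interval of couplings, and it covers polarized crystals as well as fluids. The Hartree–Fock transition to full polarization in $^{43}$Ca is therefore an artifact.

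The results have three limitations. We have not excluded partial polarization or estimated the size of the energy difference, so the DMC parametrizations of Ref. [1] remain the quantitative input for density functionals. The constant 1.565 reflects estimates chosen to reach $^{43}$Ca and is not a phase boundary. For the bare interaction, Theorem 2 covers a much smaller range than the simulations [1,4], and the strongly coupled case remains open.

## Appendix A: Lower bound on the structure factor

Let $m_l$ be the $l$th moment of the dynamic structure factor of $\Psi$, averaged over $\pm\mathbf k$. The excitation energies are nonnegative, since $\Psi$ is a ground state of the polarized sector. We have $m_0=S(\mathbf k)$ and $m_1=k^2/2$. The third-moment sum rule [13] is

$$m_3=\frac{k^2}2\Big\{\frac{k^4}4+3\langle(\mathbf k\cdot\mathbf p)^2\rangle+2\big[(1-\cos\mathbf k\cdot\mathbf r)(\hat{\mathbf k}\cdot\nabla)^2v\big]\Big\},$$

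with the averages taken at finite $L$. Hölder's inequality gives $m_0\ge m_1^{3/2}m_3^{-1/2}$.

Let $\theta$ be the angle between $\mathbf k$ and $\mathbf r$. Since $v'\le0$, we have $(\hat{\mathbf k}\cdot\nabla)^2v\le v''\cos^2\theta$. With $w=r^3/b^3$,

$$\frac{r^2v''}Y=\frac{6w(2w-1)}{(1+w)(1+\frac52w)}\le\frac{24}5 .$$

Using $0\le1-\cos x\le x^2/2$, we obtain

$$S(\mathbf k)\ge\frac k{\sqrt{k^2+\tilde a(\hat{\mathbf k})}},\qquad \tilde a=12\langle(\hat{\mathbf k}\cdot\mathbf p)^2\rangle+\frac{96}5[Y\cos^4\theta].$$

The function $\tilde a$ is a trigonometric polynomial with bounded coefficients, so it converges uniformly along a subsequence. By Eqs. (3) and (4), its limiting angular mean is

$$12t+7.2[Y]=7.2\mu-2.4t\le a .$$

Insert the bound on $S$ into $\sigma(s)$ and let the Riemann sum tend to an integral. Then apply Jensen's inequality to $x^{-1/2}$, with the measure $k\,e^{-k^2/4s}\,{\rm d}^2k/(4\pi s)$. This measure has total mass $\sqrt{\pi s}$, and the mean of $k^2$ under it is $6s$. Equation (6) follows.

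## Appendix B: A finite density of minority atoms

Tile the cell with squares of side $l$, where $l$ stays bounded as $L\to\infty$. In square $\nu$ choose a real, normalized, smooth function $\chi_\nu$, supported in its central half, with $\int|\nabla\chi_\nu|^2=O(l^{-2})$.

For each spin-up configuration, put $\varphi_\nu=\beta\chi_\nu F$ with $0<\beta<1$. Define the spin-down state

$$\Omega=\prod_\nu\Big(\sqrt{1-\|\varphi_\nu\|^2}+\hat c_\downarrow^\dagger(\varphi_\nu)\Big)|0\rangle,$$

with the factors in a fixed order. This vector is real, normalized, and symmetric in the spin-up coordinates. In the trial state $\Psi\Omega$, the spin-up positions therefore keep the distribution $|\Psi|^2$. Their kinetic energy increases by $\frac12\sum_j\langle\|\nabla_j\Omega\|^2\rangle$, where

$$\|\nabla_j\Omega\|^2=\sum_\nu\Big(\|\nabla_j\varphi_\nu\|^2+\frac{|(\varphi_\nu,\nabla_j\varphi_\nu)|^2}{1-\|\varphi_\nu\|^2}\Big)\le\sum_\nu\frac{\|\nabla_j\varphi_\nu\|^2}{1-\beta^2}.$$

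The spin-down kinetic, interspecies, and chemical-potential terms contribute

$$\sum_\nu\Big\langle\int\big(\tfrac12|\nabla\varphi_\nu|^2+(W-\mu)\varphi_\nu^2\big)\,{\rm d}^2y\Big\rangle .$$

Translation invariance makes $\langle F^2\rangle$ independent of $\mathbf y$, so the cross term between $\nabla\chi_\nu$ and $\nabla F$ vanishes.

Each square holds at most one spin-down atom. The supports are separated and the $r^{-3}$ tail is summable, so the interaction among spin-down atoms is $O(\beta^4)$ per square.

Let $\mathcal A$ be the average in Eq. (8). Uniformly in $L$, the change in $\langle\hat H-\mu\hat N\rangle$ per square is at most

$$\beta^2\big(\mathcal A+O(l^{-2})\big)+O(\beta^4).$$

If $\liminf\mathcal A<0$, we can choose $l$ large and then $\beta$ small so that this is negative along a subsequence. The gain is proportional to $L^2$, which contradicts Eq. (2). This proves Eq. (8).

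## Appendix C: The pair-potential inequality

Put $x=r/b$ and $w=x^3$. The left side of Eq. (11) equals $\lambda\Lambda(x)/r^3$, where

$$\Lambda(x)=w\,\frac{(1+w)(1+\frac52w)-\frac{81}8x(w-1)}{(1+w)^3}.$$

Since $r/\tau\le x/4$, it suffices to show that $\Lambda(x)\ge\Phi(\rho)$ whenever $0\le\rho\le x/4$.

The function $\Phi$ is increasing on $[0,0.59]$. The ratio $\Phi(\rho)/\rho^3$ is decreasing, being a positive superposition of Gaussians. It is below 3.51 at $\rho=0$ and below 3.32 at $\rho=\frac14$.

**The range $x\le1$.** Here $\Lambda\ge\frac78w$, whereas $\Phi(\rho)\le\Phi(x/4)\le3.51w/64$.

**The range $1\le x\le2.36$.** Here $\Phi(\rho)\le\Phi(x/4)\le0.052w$. The tangent to the concave function $w^{1/3}$ at $x=\frac53$ gives $x\le\frac{10}9+0.12w$. Therefore

$$\begin{aligned}(1+w)^3\Big(\frac\Lambda w-0.052\Big)&\ge-0.052w^3+1.129w^2-6.691w+12.198\\&=(w-4.2)^2(0.6922-0.052w)+0.04076w-0.012408 .\end{aligned}$$

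This is positive for $1\le w\le13.15$, which covers the range.

**The range $x\ge2.36$.** Write

$$\Lambda=\frac52-w_1-\frac{81(1-w_2)}{8x^2},\qquad w_1=\frac{4w+\frac52}{(1+w)^2},\qquad w_2=\frac{4w^2+3w+1}{(1+w)^3}.$$

We have $w_1\le4/x^3$ and $w_2/w_1\ge1-7/(8w)>0.93$. The maximum of $4(x^2-9.41)/x^3$ is below 0.51. Hence

$$\Lambda\ge\frac52-\frac{81/8+0.51}{x^2}\ge\frac52-\frac2{3(x/4)^2}.$$

The last expression increases with $x$, and $\Phi$ increases on $[0,0.59]$. It thus remains to show that

$$\Xi(\rho)\equiv\Phi(\rho)+\frac2{3\rho^2}\le\frac52\qquad\text{for }\rho\ge0.59 .$$

For $\rho\ge3.75$, we have $\Xi\le2.45+0.0002+0.0475<2.5$. For smaller $\rho$ we use

$$-\Xi''\le\alpha\sqrt{2/\pi}\,(\rho^3-2\rho)e^{-\rho^2/2}+2c\rho(2\rho^2-1)(3-\rho^2)e^{-\rho^2}.$$

The first term is at most 1.1. The second is at most 4.9, and is negative for $\rho^2>3$. So $-\Xi''\le K$, with $K=6$ everywhere and $K=1.1$ for $\rho\ge1.75$.

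On an interval of length $\Delta$, the function $\Xi$ exceeds its larger endpoint value by at most $K\Delta^2/8$. Applying this between consecutive points of Table II gives $\Xi<2.5$ on every interval, which completes the proof of Eq. (11).

**Table II.** Values of $\Xi$, rounded up, from $P(\rho)={\rm erf}(\rho/\sqrt2)-\sqrt{2/\pi}\,\rho e^{-\rho^2/2}$.

| $\rho$ | $\Xi$ | $\rho$ | $\Xi$ |
|---|---|---|---|
| 0.59 | 2.450 | 1.75 | 2.446 |
| 0.75 | 2.104 | 2.25 | 2.378 |
| 1.00 | 2.203 | 2.75 | 2.432 |
| 1.25 | 2.408 | 3.00 | 2.462 |
| 1.40 | 2.469 | 3.25 | 2.481 |
| 1.50 | 2.481 | 3.50 | 2.489 |
| 1.60 | 2.475 | 3.75 | 2.491 |

## Appendix D: Evaluation of the interaction integral

The Mellin transform of $I$ is $(\pi/3)\,\Gamma(s)/\sin\{2\pi(1-s)/3\}$ for $0<{\rm Re}\,s<1$. Closing the inversion contour to the left gives the convergent series

$$I(z)=\sum_{j\ge0}(-1)^jz^{3j}\Big\{\frac\kappa{(3j)!}+\frac{\kappa z}{(3j+1)!}-\frac{\pi\sqrt z}{2\Gamma(3j+\frac32)}+\frac{z^2(\ln z+\gamma_{\rm E}-H_{3j+2})}{2\,(3j+2)!}\Big\}.$$

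Here $\gamma_{\rm E}$ is Euler's constant and $H_l$ is the $l$th harmonic number. For $z\le1$, the terms with $j\ge3$ total less than $10^{-5}$ in magnitude. The values used in Table I are

| $z$ | 1/8 | 1/6 | 1/4 | 1/3 | 1/2 | 2/3 | 1 |
|---|---|---|---|---|---|---|---|
| $I(z)$ | 0.72165 | 0.66757 | 0.58692 | 0.52764 | 0.44342 | 0.38481 | 0.30654 |

Their rounding changes $G$ by less than $10^{-4}$, well below the smallest margin in Table I.

## References

[1] C. Johnson, N. D. Drummond, J. P. Hague, and C. MacCormick, arXiv:2510.19533.

[2] J. P. Hague and C. MacCormick, Phys. Rev. A **95**, 033624 (2017).

[3] N. Matveeva and S. Giorgini, Phys. Rev. Lett. **109**, 200401 (2012).

[4] T. Comparin, R. Bombín, M. Holzmann, F. Mazzanti, J. Boronat, and S. Giorgini, Phys. Rev. A **99**, 043609 (2019).

[5] Y.-C. Lee, N. V. Prokof'ev, and A. V. Chubukov, arXiv:2607.13675.

[6] E. Lieb and D. Mattis, Phys. Rev. **125**, 164 (1962).

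[7] E. H. Lieb, R. Seiringer, and J. P. Solovej, Phys. Rev. A **71**, 053605 (2005).

[8] C. Hainzl, F. Saxler, and R. Seiringer, arXiv:2606.03356.

[9] B. S. Shastry, H. R. Krishnamurthy, and P. W. Anderson, Phys. Rev. B **41**, 2375 (1990).

[10] X. Cui and H. Zhai, Phys. Rev. A **81**, 041602(R) (2010).

[11] F. J. Dyson, Phys. Rev. **106**, 20 (1957).

[12] C. Herring, in *Magnetism*, Vol. IV, edited by G. T. Rado and H. Suhl (Academic, 1966); D. M. Edwards, Proc. R. Soc. London A **300**, 373 (1967).

[13] R. D. Puff, Phys. Rev. **137**, A406 (1965); N. Mihara and R. D. Puff, Phys. Rev. **174**, 221 (1968).

[14] L. Onsager, J. Phys. Chem. **43**, 189 (1939); M. E. Fisher and D. Ruelle, J. Math. Phys. **7**, 260 (1966); H. Cohn and A. Kumar, J. Am. Math. Soc. **20**, 99 (2007).

[15] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, 1969); D. W. Robinson, *The Thermodynamic Pressure in Quantum Statistical Mechanics* (Springer, 1971).
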